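# Iterative waterfilling beyond the worst-tone condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scutari, Palomar and Barbarossa proved that iterative waterfilling converges to a unique Nash equilibrium when $\rho(H^{\max})<1$, where $H^{\max}$ records the worst tone of every interfering link. We replace $\rho(H^{\max})$ by two smaller quantities. The first, a scaled numerical radius, covers sequential, simultaneous and random updates. It gives the sharp threshold for two users among conditions on the set of per-tone gains. The second involves only two tones at a time and covers totally asynchronous updates. Each can be smaller than $\rho(H^{\max})$ by a factor proportional to the number of users. For sequential updates we also treat strong, nearly symmetric interference.

## 1. Setting and previous results

There are $Q\ge2$ users and $N\ge2$ tones. User $q$ chooses $p_q$ in the nonempty set
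$$\mathcal P_q=\Big\{p_q\in\mathbb R^N:\ \sum_kp_q(k)=N,\ \ 0\le p_q(k)\le p_q^{\max}(k)\Big\}.$$
The masks $p_q^{\max}(k)$ may be infinite. Let $\sigma_q(k)>0$ be the normalized noise. Let $G(k)$ be the nonnegative $Q\times Q$ matrix of normalized cross gains on tone $k$, with zero diagonal. Write $(Gp)_q(k)=\sum_rG_{qr}(k)p_r(k)$.

User $q$ maximizes
$$\sum_k\log\Big(1+\frac{p_q(k)}{\sigma_q(k)+(Gp)_q(k)}\Big).$$
This is the game of [1]. The best response is
$$T_q(p)(k)=\big[\mu_q-\sigma_q(k)-(Gp)_q(k)\big]_0^{p_q^{\max}(k)},\tag{1}$$
where the brackets denote clipping and $\mu_q$ enforces the budget. Equivalently, $T_q(p)$ is the Euclidean projection of $-\sigma_q-(Gp)_q$ onto $\mathcal P_q$ [1, Corollary 3]. Equilibria are the fixed points of $T$, and one exists by Brouwer's theorem.

As in [1], let $D_q$ be a set of tones outside which $T_q(p)$ vanishes for all feasible $p$. The full set is always allowed. Put
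$$H_{qr}(k)=G_{qr}(k)\,1_{\{k\in D_q\cap D_r\}},\qquad H^{\max}_{qr}=\max_kH_{qr}(k).$$

An update of the iterative waterfilling algorithm (IWFA) replaces $p_q$ by $\alpha_qp_q+(1-\alpha_q)T_q(\tilde p)$. Here $\alpha_q\in[0,1)$ is a smoothing factor and $\tilde p$ is the profile that user $q$ observes. Put $\alpha=\max_q\alpha_q$. We consider three kinds of schedule.

* **Fixed lags.** In round $n\ge1$, each user $q$ computes $p_q^n$ from the observations $p_r^{n-d_{qr}}$. Here $0\le d_{qr}\le d$, a zero lag is allowed only for $r<q$, and $p^n=p^0$ for $n<0$. The *simultaneous* IWFA has all lags equal to 1. The *sequential* IWFA has lag 0 for $r<q$ and lag 1 for $r>q$. The numbering of the users is arbitrary.
* **Random.** The sets of users who update at successive steps are i.i.d., and user $q$ updates with probability $\pi_q>0$. Observations are current.
* **Totally asynchronous.** Every user updates infinitely often. Observations may be outdated, provided their time stamps tend to infinity.

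The best previous convergence results known to us are the following. We write $\rho$ for spectral radius.

**(K1)** If $\rho(H^{\max})<1$, the equilibrium is unique, and the sequential and simultaneous IWFA converge linearly to it [1, Theorems 1–3]. The sequential case with full sets $D_q$ is also due to Luo and Pang [5], and the two-user case goes back to Yu, Ginis and Cioffi [4]. The same condition gives totally asynchronous convergence [3]; see also [6]. It is recorded as the state of the art in [7, Theorem 1], and it remains the condition used for this game in [8, 9, 10].

**(K2)** If $\max_k\|H(k)\|_2<1$, the simultaneous IWFA converges [1, Theorem 4]. Unequal smoothing factors require a stronger hypothesis there. (That theorem says "sequential", but it refers to, and is proved for, the simultaneous Algorithm 3.)

**(K3)** If all gain matrices are exactly symmetric, the sequential IWFA converges to some equilibrium [5].

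## 2. New results

Write $\operatorname{He}A=(A+A^*)/2$. Define
$$\kappa=\inf\big\{\beta:\ \text{some positive diagonal }W\text{ has }\operatorname{He}(WH(k))\prec\beta W\text{ for all }k\big\}$$
and
$$\omega=\inf_{w>0}\ \max_q\ \max_{k\ne l}\ \frac1{w_q}\sum_r m\big(H_{qr}(k),H_{qr}(l)\big)w_r,\qquad m(a,b)=\max(a,b)-\frac{|a-b|}N .$$
Testing $\kappa<1$ is a semidefinite feasibility problem in $Q$ variables. Testing $\omega<1$ is a linear one.

All convergence statements below hold for every feasible starting point. Theorems 1 and 2 hold for all smoothing factors.

**Theorem 1.** If $\kappa<1$, there is a unique equilibrium $p^*$, and the following hold.

(a) The IWFA with any fixed lags converges linearly to $p^*$. For the sequential and simultaneous IWFA,
$$\limsup_n\|p^n-p^*\|^{1/n}\le\alpha+(1-\alpha)\kappa .$$

(b) The random IWFA converges to $p^*$ almost surely, and linearly in mean square.

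(c) If $Q=2$, the totally asynchronous IWFA converges to $p^*$.

**Theorem 2.** If $\omega<1$, there is a unique equilibrium and the totally asynchronous IWFA converges to it. The convergence is linear if the delays and the gaps between each user's updates are bounded.

For the next result, let $L(k)$ and $U(k)$ be the strictly lower and strictly upper triangular parts of $H(k)$.

**Theorem 3.** Suppose there are nonnegative diagonal matrices $W,V$ such that
$$\operatorname{He}\big[(W+(1-\bar z)V)(I+L(k)+zU(k))\big]\succ0\quad\text{for all }k\text{ and all }|z|=1.\tag{S}$$
Then there is a unique equilibrium, and the unsmoothed sequential IWFA converges linearly to it.

Condition (S) holds if $\kappa<1$. It also holds if there are $\lambda,\eta,\delta>0$ with $2\eta\delta<\lambda$ such that, for all $k$,
$$I+\operatorname{He}H(k)\succeq\lambda I,\qquad\|U(k)\|_2\le\eta,\qquad\|L(k)-U(k)^T\|_2\le\delta.\tag{2}$$

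The next proposition shows that Theorems 1 and 2 contain (K1) and (K2). For nonnegative unit vectors $u_1,\dots,u_Q\in\mathbb R^N$, put
$$B(u)_{qr}=\sum_ku_q(k)H_{qr}(k)u_r(k).$$

**Proposition 4.**

(a) $\kappa=\max_u\rho(B(u))$. In particular, $\kappa\ge\max_k\rho(H(k))$.

(b) $\kappa\le\min\{\rho(H^{\max}),\ \max_k\|H(k)\|_2\}$ and $\omega\le\rho(H^{\max})$.

(c) If $H^{\max}$ is irreducible, then $\kappa<\rho(H^{\max})$ unless $H(k)=H^{\max}$ for some tone $k$.

(d) For $Q=2$, put $a_k=H_{12}(k)$ and $b_k=H_{21}(k)$. Then
$$\kappa^2=\max\big\{ab:\ (a,b)\in\operatorname{conv}\{(a_k,b_k)\}_k\big\}.$$

The following examples show the size of the improvement. In all of them the sets $D_q$ are full.

* Let $Q=2$, with two tones whose gains $(a_k,b_k)$ are $(h,0)$ and $(0,h)$. Both (K1) and (K2) require $h<1$, whereas $\kappa=h/2$.
* Let $H(k)=hC^k$ for $1\le k<Q$, where $C$ is the cyclic shift. Then $\kappa=h$ and $\rho(H^{\max})=(Q-1)h$.
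* Let $N=Q$ and $H(k)=h(\mathbf1-e_k)e_k^T$. Then $\omega\le2h$, while $\rho(H^{\max})=(Q-1)h$ and $\|H(k)\|_2=h\sqrt{Q-1}$. So Theorem 2 improves on (K1) and (K2) simultaneously by unbounded factors.
* Let all cross gains equal $h<1$. Then (2) holds for this channel and for all sufficiently small asymmetric perturbations of it, although $\rho(H^{\max})=(Q-1)h$.
* Take Rayleigh-faded cross links $H_{qr}(k)=g\,\xi_{qr}(k)/(Q-1)$, where the $\xi_{qr}(k)$ are i.i.d. unit exponentials. Fix $N$ and let $Q\to\infty$. Chernoff and union bounds show that all the relevant row and column sums concentrate uniformly. Hence, in probability,
$$\rho(H^{\max})\to g\sum_{j=1}^N\frac1j,\qquad\kappa\to g,\qquad\omega\le g\Big(\frac32-\frac1N\Big)+o(1).$$
So (K1) needs $g\lesssim1/\ln N$. We need only $g<1$ for sequential updates and $g\le2/3$ for asynchronous ones.

To state sharpness, fix any list $\mathcal H=(H(1),\dots,H(N))$ of nonnegative matrices with zero diagonal. A *game over $\mathcal H$* has any number of tones, any noise and any masks, and all its gain matrices belong to $\mathcal H$. If $\kappa<1$ or (S) holds for $\mathcal H$, then it holds for every game over $\mathcal H$. In the negative statements below the IWFA is unsmoothed.

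**Theorem 5.**

(a) If $Q=2$ and $\kappa>1$, some game over $\mathcal H$ has at least three equilibria.

(b) Suppose all $H(k)$ are symmetric. If $\kappa\ge1$, the simultaneous IWFA has a nonconvergent orbit in some game over $\mathcal H$. If (S) fails, some game over $\mathcal H$ has more than one equilibrium.

(c) If $N=2$ and $\omega\ge1$, then for $G=H$ and suitable noise the simultaneous IWFA has a nonconvergent orbit.

(d) Let $G=H$, and replace the $\mathcal P_q$ by arbitrary nonempty compact convex sets. The simultaneous projection iteration converges for all such sets, all $\sigma_q\in\mathbb R^N$ and all starting points if and only if $\kappa<1$.

(e) Let $G=H$, with no masks. If some norms make $T$ a block contraction of modulus $\beta$, in the sense of (3) below, for every noise vector, then $\beta\ge\omega/4$.

Thus $\kappa=1$ is the sharp two-user threshold. For any number of users, $\kappa<1$ is the best condition for simultaneous updates that follows from the projection property alone.

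**Corollary 6.** If $\sum_rH_{qr}(k)<N/(2N-2)$ for all $q$ and $k$, the conclusions of Theorem 2 hold. The constant is optimal for every $N$: some game with $2N$ users has all row sums equal to $N/(2N-2)$ and a continuum of equilibria.

For $N\ge3$, that game has $\rho(H(k))<1$ on every tone. So this per-tone condition, stated in [2, Theorem 2] as sufficient for uniqueness, is not sufficient and cannot replace our hypotheses.

**Scope.** We do not claim that our conditions are necessary for general waterfilling games with $Q\ge3$. Theorem 5(a) allows tones to be repeated and does not decide the case $\kappa=1$. Result (K3) also covers symmetric games with several equilibria, which our theorems do not.

## 3. Proof of Theorem 1

Unlabelled vector norms are Euclidean. Let $Z\subset\mathbb R^N$ be the space of vectors with zero sum. We first record the standard asynchronous convergence argument [11].

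**Lemma 7.** Suppose there are norms $\|\cdot\|_{(q)}$ on $Z$ and $\beta<1$ such that, for all $q$ and all feasible $p,p'$,
$$\|T_q(p)-T_q(p')\|_{(q)}\le\beta\max_r\|p_r-p'_r\|_{(r)}.\tag{3}$$
Then the conclusions of Theorem 2 hold.

*Proof.* Banach's theorem gives a unique fixed point $p^*$. Suppose that, from some time on, all current and observed errors $\|p_r-p_r^*\|_{(r)}$ are at most $R$. Every later update then gives an error at most $R'=(\alpha+(1-\alpha)\beta)R$.

After every user has updated and the older observations have expired, the same hypothesis holds with $R'$. This takes finite time, and uniformly bounded time if delays and gaps are bounded. Iterate. ∎

The key step assigns an energy to each directed link, so that a best response sends out less energy than it receives. The construction is a diagonal analogue of Ando's factorization for the numerical radius [12].

**Lemma 8.** For every $\beta>\kappa$ there are positive weights $c_{qr}(k)$, $q\ne r$, such that the forms $E_{qr}(x)=\sum_kc_{qr}(k)x(k)^2$ satisfy
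$$\sum_{s\ne q}E_{sq}\big(T_q(p)-T_q(p')\big)\le\beta^2\sum_{r\ne q}E_{qr}(p_r-p'_r)\tag{4}$$
for all $q$ and all feasible $p,p'$.

*Proof.* Choose $W=\operatorname{diag}(w)\succ0$ with $\operatorname{He}(WH(k))\prec\beta W$ for all $k$. Obtain $A(k)$ from $WH(k)$ by adding $\varepsilon>0$ to each off-diagonal entry, with $\varepsilon$ so small that $\operatorname{He}A(k)\prec\beta W$.

The matrix $W^{-1}\operatorname{He}A(k)$ is nonnegative and irreducible. It is similar to $W^{-1/2}(\operatorname{He}A(k))W^{-1/2}$, so its Perron root is below $\beta$. Let $v(k)>0$ be its Perron vector. Define
$$f_{qr}(k)=A_{qr}(k)\frac{v_r(k)}{v_q(k)},\qquad
c_{qr}(k)=\begin{cases}A_{qr}(k)\,v_q(k)/v_r(k),&k\in D_r,\\[2pt]1+w_q^2G_{qr}(k)^2/f_{qr}(k),&k\notin D_r.\end{cases}$$
For $k\in D_q$, these definitions give
$$w_qG_{qr}(k)\le\sqrt{f_{qr}(k)c_{qr}(k)}\tag{5}$$
and
$$\sum_{r\ne q}f_{qr}(k)+\sum_{s\ne q}c_{sq}(k)=\frac{\big((A(k)+A(k)^T)v(k)\big)_q}{v_q(k)}\le2\beta w_q.\tag{6}$$

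Let $x=p-p'$ and $y=T_q(p)-T_q(p')$. Projections onto convex sets are firmly nonexpansive, so $\|y\|^2\le-\langle y,(Gx)_q\rangle$. Since $y$ vanishes outside $D_q$, (5) and the AM–GM inequality give
$$2\beta w_q\|y\|^2\le\sum_{r\ne q}\sum_k\Big(f_{qr}(k)y(k)^2+\beta^2c_{qr}(k)x_r(k)^2\Big).$$
Move the terms containing $f_{qr}$ to the left and apply (6). This gives (4). ∎

Fix $\beta\in(\kappa,1)$ and put $\|x\|_{(q)}^2=\sum_{s\ne q}E_{sq}(x)$. Summing (4) over $q$ gives
$$\sum_q\|T_q(p)-T_q(p')\|_{(q)}^2\le\beta^2\sum_r\|p_r-p'_r\|_{(r)}^2.\tag{7}$$
So $T$ has a unique fixed point $p^*$. Write $x^n=p^n-p^*$.

**Part (a).** We have $x_q^n=\alpha_qx_q^{n-1}+(1-\alpha_q)y_q^n$, where by (4)
$$\|y_q^n\|_{(q)}^2\le\beta^2\sum_{r\ne q}E_{qr}\big(x_r^{n-d_{qr}}\big).\tag{8}$$
Choose $\theta\in(\alpha,1)$ such that
$$\gamma:=\frac{1-\alpha/\theta}{1-\alpha}>\beta\theta^{-d}.\tag{9}$$
Every $\theta$ close enough to 1 works. For $M\ge1$, define nonnegative vectors $X,Y\in\mathbb R^Q$ by
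$$X_q^2=\sum_{n=1}^M\theta^{-2n}\|x_q^n\|_{(q)}^2,\qquad Y_q^2=\sum_{n=1}^M\theta^{-2n}\|y_q^n\|_{(q)}^2 .$$
The constants $C_i$ below do not depend on $M$. Minkowski's inequality gives
$$X_q\le(\alpha_q/\theta)\big(X_q+\|x_q^0\|_{(q)}\big)+(1-\alpha_q)Y_q.$$
Since $(1-t/\theta)/(1-t)$ decreases in $t\in[0,1)$, it follows that $\gamma X_q\le Y_q+C_1$.

Multiply (8) by $\theta^{-2n}$, sum over $q$ and $n$, and shift the time index separately on each link. This gives
$$\|Y\|^2\le\beta^2\theta^{-2d}\|X\|^2+C_2.$$
Hence $(\gamma-\beta\theta^{-d})\|X\|\le C_3$ for every $M$, and so $\|x^n\|=O(\theta^n)$.

For $d=1$, condition (9) reads $\theta>\alpha+(1-\alpha)\beta$. Letting $\beta\downarrow\kappa$ gives the stated rate.

**Part (b).** Put
$$\Lambda(x)=\sum_q\frac{\|x_q\|_{(q)}^2}{\pi_q(1-\alpha_q)}.$$
By convexity of squared norms and (7),
$$\mathbb E\big[\Lambda(x^{n+1})\mid x^n\big]-\Lambda(x^n)\le\sum_q\Big(\|T_q(p^n)-p_q^*\|_{(q)}^2-\|x_q^n\|_{(q)}^2\Big)\le-(1-\beta^2)\sum_q\|x_q^n\|_{(q)}^2 .$$
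So $\mathbb E\Lambda(x^n)$ decays geometrically. In particular, $\sum_n\Lambda(x^n)<\infty$ almost surely.

**Part (c).** For $Q=2$, each sum in (4) has one term. So (4) implies (3), and Lemma 7 applies. ∎

## 4. Proof of Theorem 2

We use both the zero-sum constraint and the sign of the gains. These facts are used in [8] with the $\ell_1$ norm, where they lead back to (K1). We use instead the norm $\operatorname{osc}x=\max_kx(k)-\min_kx(k)$ on $Z$.

For $x\in Z$,
$$|x(k)|=\frac1N\Big|\sum_j\big(x(k)-x(j)\big)\Big|\le\Big(1-\frac1N\Big)\operatorname{osc}x.$$
For $a\ge b\ge0$, write $ax(k)-bx(l)=b(x(k)-x(l))+(a-b)x(k)$. Together with the symmetric case, this gives
$$|ax(k)-bx(l)|\le m(a,b)\operatorname{osc}x\qquad(a,b\ge0).\tag{10}$$

Fix $\omega<\beta'<\beta<1$. Choose $w>0$ for which the maximum in the definition of $\omega$ is at most $\beta'$. For a large constant $K$, put
$$\|x\|_{(r)}=\frac{\operatorname{osc}x}{w_r}+K\sum_{k\notin D_r}|x(k)|.$$

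Let $x=p-p'$, $R=\max_r\|x_r\|_{(r)}$ and $y=T_q(p)-T_q(p')$. We may assume $y\ne0$. Then $y$ has a positive maximum at some $k\in D_q$ and a negative minimum at some $l\in D_q$.

Let $\Delta$ be the difference of the two water levels. By (1), each $y(j)$ lies between $0$ and $\Delta-(Gx)_q(j)$. Therefore
$$w_q\|y\|_{(q)}=y(k)-y(l)\le(Gx)_q(l)-(Gx)_q(k).$$
For $j\in D_q$, the difference $(Gx)_q(j)-(Hx)_q(j)$ involves only entries $x_r(j)$ with $j\notin D_r$. Each of these has modulus at most $R/K$. By (10),
$$w_q\|y\|_{(q)}\le\sum_rm\big(H_{qr}(k),H_{qr}(l)\big)w_rR+\frac{CR}K\le\Big(\beta'w_q+\frac CK\Big)R,$$
where $C$ depends only on $G$. For large $K$ this gives (3), and Lemma 7 finishes the proof. ∎

## 5. Proof of Theorem 3

We use a frequency-domain multiplier argument of Popov and Zames–Falb type; compare [13].

**Convergence.** Let $p^*$ be any equilibrium. Put
$$x^n=p^n-p^*,\qquad g_q^*=p_q^*+\sigma_q+(Gp^*)_q,\qquad\ell_q^n=\langle g_q^*,x_q^n\rangle.$$
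The variational inequality for the projection defining $p_q^*$ gives $\ell_q^n\ge0$. Write $x(k)\in\mathbb R^Q$ for the entries of $x$ on tone $k$, and put
$$g^n(k)=(I+L(k))x^n(k)+U(k)x^{n-1}(k).$$

Let $n\ge2$. Then $x_r^n$ and $x_r^{n-1}$ vanish outside $D_r$ for every $r$, so $G$ and $H$ are interchangeable in the inner products below. Test the variational inequality defining $p_q^n$ against $p_q^*$ and against $p_q^{n-1}$. This gives
$$\langle g_q^n,x_q^n\rangle\le-\ell_q^n\le0,\qquad\langle g_q^n,x_q^n-x_q^{n-1}\rangle\le\ell_q^{n-1}-\ell_q^n.\tag{11}$$
The first inequality also shows that $\ell_q^n\le C(\|x^n\|^2+\|x^{n-1}\|^2)$.

Define the quadratic form
$$\Phi(a,b)=\sum_k\big\langle(W+V)a(k)-Vb(k),\ (I+L(k))a(k)+U(k)b(k)\big\rangle.$$
By (11) and telescoping, for $2\le j<M$,
$$\sum_{n=j+1}^M\Phi(x^n,x^{n-1})\le\sum_qV_{qq}\ell_q^j.\tag{12}$$

By compactness, the matrices in (S) are bounded below by $\varepsilon I$ for some $\varepsilon>0$. For any finitely supported real sequence $(\xi^n)$, Parseval's identity for $\sum_n\xi^nz^n$ therefore gives
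$$\sum_n\Phi(\xi^n,\xi^{n-1})\ge\varepsilon\sum_n\|\xi^n\|^2.$$
Take $\xi^n=x^n$ for $j\le n\le M$ and $\xi^n=0$ otherwise. The left side is then the sum in (12) plus $\Phi(x^j,0)+\Phi(0,x^M)$. Hence
$$\sum_{n=j}^M\|x^n\|^2\le C'\big(\|x^{j-1}\|^2+\|x^j\|^2+\|x^M\|^2\big),$$
with $C'$ independent of $j$ and $M$.

The iterates are bounded, so the series converges and $x^M\to0$. The tails $R_j=\sum_{n\ge j}\|x^n\|^2$ then satisfy $R_{j+1}\le R_j\le C'(R_{j-1}-R_{j+1})$. Thus
$$R_{j+1}\le\frac{C'}{1+C'}R_{j-1},$$
which gives linear convergence. Since $p^*$ was any equilibrium, the equilibrium is unique.

**The two sufficient conditions.** If $\kappa<1$, take $V=0$ and a positive diagonal $W$ with $\operatorname{He}(WH(k))\prec W$ for all $k$. For complex $\xi\ne0$, with $|\xi|$ taken entrywise,
$$\operatorname{Re}\,\xi^*W(I+L+zU)\xi\ge|\xi|^TW(I-H)|\xi|>0.$$

Under (2), take $W=I$ and $V=(\eta/\delta)I$. With $t=|1-z|$, we have
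$$\operatorname{He}(I+L+zU)\succeq(\lambda-\eta t)I$$
and
$$\operatorname{He}\big[(1-\bar z)(I+L+zU)\big]=\tfrac{t^2}2I+\operatorname{He}\big[(1-\bar z)(L-U^T)\big]\succeq\big(\tfrac{t^2}2-\delta t\big)I.$$
So the smallest eigenvalue of the matrix in (S) is at least
$$\lambda-2\eta t+\frac{\eta t^2}{2\delta}\ge\lambda-2\eta\delta>0.\qquad∎$$

## 6. Proof of Proposition 4

The matrices $B(u)$ are those used to define the block numerical range [14]. The convexity argument below resembles the one for robust stability of positive systems in [15].

**(a)** Suppose $\operatorname{He}(WH(k))\prec\beta W$ for all $k$. Let $z\ge0$ be a Perron vector of $B(u)$, and put $x_q(k)=z_qu_q(k)$. Then
$$\rho(B(u))\,z^TWz=\sum_kx(k)^TWH(k)x(k)\le\beta\,z^TWz.$$
Hence $\max_u\rho(B(u))\le\kappa$.

Conversely, let $\beta>\max_u\rho(B(u))$. On the probability simplex in $\mathbb R^{Q\times N}$, define the continuous concave functions
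$$F_q(y)=\sum_{r,k}H_{qr}(k)\sqrt{y_q(k)y_r(k)}-\beta\sum_ky_q(k).$$
Write $\sqrt{y_q(k)}=z_qu_q(k)$, where $z\ge0$ is nonzero and each $u_q$ is a nonnegative unit vector. Then
$$F_q(y)=z_q\big((B(u)z)_q-\beta z_q\big).$$
If all $F_q(y)$ were nonnegative, we would have $B(u)z\ge\beta z$. This would force $\rho(B(u))\ge\beta$, a contradiction. By compactness, $\max_y\min_qF_q(y)<0$.

The minimax theorem now gives a probability vector $w$ with $\max_y\sum_qw_qF_q(y)<0$. After a small perturbation we may assume $w>0$. Put $W=\operatorname{diag}(w)$. Taking $y$ supported on tone $k$ gives
$$\xi^TWH(k)\xi<\beta\,\xi^TW\xi$$
for every nonzero $\xi\ge0$. Taking absolute values extends this to all nonzero real $\xi$. Hence $\kappa\le\beta$.

The choice $u_q=e_k$ for all $q$ gives $\kappa\ge\rho(H(k))$.

**(b)** By Cauchy–Schwarz, $B(u)\le H^{\max}$ entrywise, so $\kappa\le\rho(H^{\max})$. Taking $W=I$ gives $\kappa\le\max_k\|H(k)\|_2$. The bound on $\omega$ follows from $m(a,b)\le\max(a,b)$ and the Collatz–Wielandt formula
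$$\rho(A)=\inf_{w>0}\max_q\frac{(Aw)_q}{w_q}\qquad(A\ge0).$$

**(c)** Suppose $\kappa=\rho(H^{\max})$. Strict monotonicity of the Perron root forces $B(u)=H^{\max}$ for a maximizing $u$. Equality in Cauchy–Schwarz gives $u_q=u_r$ whenever $H_{qr}^{\max}>0$. By irreducibility all the $u_q$ coincide. Then $H(k)=H^{\max}$ for every $k$ in their support.

**(d)** Put $t_k=u_1(k)u_2(k)$. Then
$$\rho(B(u))^2=\Big(\sum_kt_ka_k\Big)\Big(\sum_kt_kb_k\Big).$$
We always have $\sum_kt_k\le1$, and every probability vector $t$ arises from $u_1=u_2=\sqrt t$. ∎

## 7. Sharpness

### Two constructions

Given gains $G$, the *balanced game* has no masks and noise $\sigma_q(k)=C-\sum_rG_{qr}(k)$, with $C$ large. Adding a constant vector does not change a projection onto $\mathcal P_q$. So $T_q(\mathbf1+x)-\mathbf1$ is the projection of $-(Gx)_q$ onto $\{y\in Z:y\ge-\mathbf1\}$. In particular, for small $x$,
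$$T_q(\mathbf1+x)-\mathbf1=-(Gx)_q+\operatorname{mean}\big((Gx)_q\big)\mathbf1.\tag{13}$$

Now take the balanced game with $n_1\ge1$ copies of $H(k)$ and $n_2\ge1$ copies of $H(l)$. Let $v$ equal $n_2$ on the first group of tones and $-n_1$ on the second. Suppose $x_q=z_qv$ for all $q$.

By symmetry and uniqueness, the projection above is constant on each group. It is therefore the projection onto the segment $\{tv:t\in J\}$, where $J=[-1/n_2,1/n_1]$. Computing $\langle v,(Gx)_q\rangle/\|v\|^2$ shows that $T$ acts on $z\in J^Q$ by
$$\Psi(z)=\operatorname{clip}_J(-Bz),\qquad B=\frac{n_2H(k)+n_1H(l)}{n_1+n_2}.\tag{14}$$

**Lemma 9.** Let $B\ge0$ have $\rho(B)\ge1$, and let $J$ be a compact interval with $0$ in its interior. Then $\Psi(z)=\operatorname{clip}_J(-Bz)$ has a nonconvergent orbit.

*Proof.* Take a nonzero Perron vector $\zeta\ge0$ with $\pm\zeta\in J^Q$. The map $\Psi$ reverses order, $\Psi(\zeta)\le-\zeta$, and $\Psi(-\zeta)\ge\zeta$. So the iterates of $\zeta$ are alternately at least $\zeta$ and at most $-\zeta$. ∎

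### Proof of Theorem 5

**(a)** The product $ab$ is nondecreasing in each variable on the nonnegative quadrant. So the maximum in Proposition 4(d) is attained on a segment joining two of the points $(a_k,b_k)$, which may coincide. By rational approximation we can choose $n_1,n_2$ in (14) with $B_{12}B_{21}>1$.

The continuous map
$$t\mapsto\operatorname{clip}_J\big(-B_{12}\operatorname{clip}_J(-B_{21}t)\big)$$
sends $J$ into itself, fixes $0$, and has slope greater than 1 there. By the intermediate value theorem it also has a positive and a negative fixed point. These three fixed points give three equilibria.

**(b)** By Proposition 4, $\kappa=\rho(H(k))$ for some $k$. Two copies of that tone give $B=H(k)$ and $J=[-1,1]$ in (14). If $\kappa\ge1$, Lemma 9 applies.

If every $I+H(k)$ is positive definite, then (2) holds with arbitrarily small $\delta$, and so (S) holds. Thus, if (S) fails, some $I+H(k)$ is not positive definite. Use two copies of that tone. The form $z^T(I+B)z$ has a nonzero minimizer on $[-1,1]^Q$. Optimality in each coordinate says exactly that $z=\Psi(z)$. The point $0$ is another fixed point.

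**(c)** For $N=2$ we have $m(a,b)=(a+b)/2$, so $\omega=\rho\big((H(1)+H(2))/2\big)$. Apply (14) with $n_1=n_2=1$, and then Lemma 9.

**(d)** The proof of Theorem 1(a), with full sets $D_q$, uses only that $T_q$ is a projection onto a closed convex set. This gives sufficiency.

If $\kappa\ge1$, choose $u$ with $\rho(B(u))=\kappa$. Take $\sigma=0$ and $\mathcal P_q=\{tu_q:|t|\le1\}$. The iteration becomes $z\mapsto\operatorname{clip}_{[-1,1]}(-B(u)z)$, and Lemma 9 applies.

**(e)** Put
$$w_r=\max_j\min_{i\ne j}\|e_j-e_i\|_{(r)}^{-1},$$
and let $j_r$ attain the maximum. Fix $q$ and $k\ne l$. Choose $\sigma_q$ as in the balanced game on tones $k$ and $l$, and very large on the other tones. For small $x$, user $q$ uses exactly these two tones, and
$$T_q(\mathbf1+x)-T_q(\mathbf1)=-\tfrac12\big((Hx)_q(k)-(Hx)_q(l)\big)(e_k-e_l).$$

For each $r$, choose $i_r\ne k$ with $j_r\in\{k,i_r\}$, and put $x_r=\varepsilon w_r(e_k-e_{i_r})$ for small $\varepsilon>0$. Then
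$$\|x_r\|_{(r)}\le\varepsilon,\qquad(Hx)_q(k)=\varepsilon(H(k)w)_q,\qquad(Hx)_q(l)\le0.$$
So (3) gives $(H(k)w)_q\le2\beta\|e_k-e_l\|_{(q)}^{-1}$. Minimizing over $l$ gives $(H(k)w)_q\le2\beta w_q$ for all $q$ and $k$. Since $m(a,b)\le a+b$, we obtain $\omega\le4\beta$. ∎

### Proof of Corollary 6

We have $m(a,b)\le(1-1/N)(a+b)$. So the row-sum hypothesis gives $\omega<1$, with $w=\mathbf1$.

For optimality, put $h=N/(2N-2)$ and index the users by pairs $(i,s)$, with $1\le i\le N$ and $s=\pm1$. On tone $k$, each user hears exactly one interferer, with gain $h$:

* user $(k,s)$ hears $(k,-s)$;
* user $(i,s)$ with $i\ne k$ hears $(k,s)$.

Take the balanced game, and let $x_{(i,s)}=\varepsilon s(e_i-\mathbf1/N)$. Since $h(1-1/N)=1/2$, on every tone $k$ we have
$$x_{(i,s)}(k)+(Gx)_{(i,s)}(k)=\varepsilon s\Big(\frac12-\frac1N\Big).$$
By (13), $\mathbf1+x$ is an equilibrium for every small $\varepsilon$. All tones are used, so $H=G$ and $\rho(H(k))=h$. ∎

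### Why asynchronous updates need their own condition

Theorem 1(c) does not extend to all $Q$. The following example uses the sign-selection idea of Chazan and Miranker [16].

Take a hub $0$, leaves $1,\dots,4$, and four tones. On tone $i$, the hub and leaf $i$ hear each other with gain $h=\sqrt{8/9}$, and all other cross gains vanish. Then $\kappa=h<1$.

Use the balanced game, measure errors from $\mathbf1$, and put $v_i=\frac43(e_i-\frac14\mathbf1)$. By (13), small errors evolve as follows.

* If the hub observes the leaf errors $s_iv_i$, its error becomes $x_0=-h(s-\operatorname{mean}(s)\mathbf1)$.
* If leaf $j$ observes $x_0$, its error becomes $-\frac34h\,x_0(j)v_j$.

Start with $x_i=s_iv_i$ and $x_0=\frac4{3h}s$, where $s=\varepsilon(1,1,-1,-1)$. Update all leaves once. Each leaf $i$ has now held both values $\pm\varepsilon v_i$.

Let the hub observe the latest occurrence of $\pm\varepsilon v_j$ at leaf $j$, and of $\mp\varepsilon v_i$ at every other leaf $i$. Then $x_0(j)=\mp\frac32h\varepsilon$. Updating leaf $j$ next gives it the error $\pm\frac98h^2\varepsilon v_j=\pm\varepsilon v_j$.

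We can therefore flip the signs of the leaves cyclically forever, with bounded delays. This orbit does not converge.

## References

1. G. Scutari, D. P. Palomar, S. Barbarossa, Optimal linear precoding strategies for wideband non-cooperative systems based on game theory, Part II: Algorithms, *IEEE Trans. Signal Process.* 56 (2008). arXiv:0707.0871.
2. G. Scutari, D. P. Palomar, S. Barbarossa, same title, Part I: Nash equilibria, *IEEE Trans. Signal Process.* 56 (2008). arXiv:0707.0568.
3. G. Scutari, D. P. Palomar, S. Barbarossa, Asynchronous iterative waterfilling for Gaussian frequency-selective interference channels, *IEEE Trans. Inf. Theory* 54 (2008). arXiv:0801.2480.
4. W. Yu, G. Ginis, J. M. Cioffi, Distributed multiuser power control for digital subscriber lines, *IEEE J. Sel. Areas Commun.* 20 (2002).
5. Z.-Q. Luo, J.-S. Pang, Analysis of iterative waterfilling algorithm for multiuser power control in digital subscriber lines, *EURASIP J. Appl. Signal Process.* (2006), 024012.
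6. K. W. Shum, K.-K. Leung, C. W. Sung, Convergence of iterative waterfilling algorithm for Gaussian interference channels, *IEEE J. Sel. Areas Commun.* 25 (2007).
7. G. Scutari, F. Facchinei, J.-S. Pang, D. P. Palomar, Real and complex monotone communication games, *IEEE Trans. Inf. Theory* 60 (2014). arXiv:1212.6235.
8. Y. Su, M. van der Schaar, Structural solutions for additively coupled sum constrained games, arXiv:1005.0880.
9. M. Hong, A. Garcia, Averaged iterative water-filling algorithm: robustness and convergence, arXiv:1102.1960.
10. T. Wang, Convergence of iterative water-filling in multi-user non-cooperative power control, arXiv:2502.15783.
11. D. P. Bertsekas, J. N. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*, Prentice Hall, 1989.
12. T. Ando, Structure of operators with numerical radius one, *Acta Sci. Math. (Szeged)* 34 (1973).
13. L. Lessard, B. Recht, A. Packard, Analysis and design of optimization algorithms via integral quadratic constraints, *SIAM J. Optim.* 26 (2016).
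14. C. Tretter, M. Wagenhofer, The block numerical range of an $n\times n$ block operator matrix, *SIAM J. Matrix Anal. Appl.* 24 (2003).
15. M. Colombino, R. S. Smith, A convex characterization of robust stability for positive and positively dominated linear systems, *IEEE Trans. Automat. Control* 61 (2016).
16. D. Chazan, W. Miranker, Chaotic relaxation, *Linear Algebra Appl.* 2 (1969).
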